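\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Bol}{\mathbf P}
\newcommand{\GBol}{\widehat{\mathbf P}}
\newcommand{\Disk}{\mathfrak H}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\epsilon}
\newcommand{\Qin}{{Q^{\mathrm{in}}}}
\newcommand{\Qout}{{Q^{\mathrm{out}}}}
\newcommand{\dGHPU}{\mathbf d^{\mathrm{GHPU}}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\diam}{diam}

\title{A short proof that the free Boltzmann quadrangulation with\\
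simple boundary converges to the Brownian disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gwynne and Miller that free Boltzmann
quadrangulations with a simple boundary of prescribed length converge, after rescaling,
to the Brownian disk in the Gromov-Hausdorff-Prokhorov-uniform topology. We trap the map
between two Boltzmann quadrangulations of random perimeter, whose scaling limits are
inherited from the case of general boundary. Because the inner and outer maps have the
same limiting law, the inclusion of one in the other is nearly an isometry, and this
controls the map in between. No estimate for the diameter or the area of a peeling
cluster is needed.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

\subsection{Overview}
\label{sec-overview}

A \emph{quadrangulation with boundary} is a planar map with a distinguished exterior
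face, the remaining faces being quadrilaterals. A large random map of this kind, with
area comparable to the square of its perimeter, resembles a random metric space called
the \emph{Brownian disk}. This was proved by Bettinelli and Miermont~\cite{BM17}, building
on the corresponding theorem for the sphere~\cite{LG13,Mie13}. Their proof uses a bijection
with labeled forests, for which the boundary must be allowed to touch itself. The maps
which one meets when cutting or gluing surfaces along simple curves, however, have
\emph{simple} boundary.

Gwynne and Miller~\cite{GM19} showed that the free Boltzmann quadrangulation with simple
boundary also converges to the Brownian disk. Their result holds in the
Gromov-Hausdorff-Prokhorov-uniform (GHPU) topology, which records distances, areas, and the
boundary curve. Pruning a map with general boundary gives the convergence for a
\emph{random} perimeter, and the main difficulty is to pass to a deterministic one. In
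\cite{GM19} the perimeter is adjusted by peeling off a piece of the map. To show that this
piece is small, the authors analyze peeling by layers on the uniform infinite half-plane
quadrangulation. They use the convergence of that map to the Brownian half-plane, a stable
limit theorem for the peeled length and area, and a moment bound from their work on the
self-avoiding walk.

Bettinelli, Curien, Fredes, and Sep\'ulveda~\cite{BCFS25} later treated the model in which
the area is fixed as well. They compare large portions of two maps in total variation, and
use the bijective encoding to show that the portions left out are small. Their proof is
written for the Gromov-Hausdorff topology, with a remark that it extends to the GHPU
topology. Triangulations with simple boundary were handled bijectively in~\cite{AHS20}.
There are also two general methods for removing the randomness of a size parameter. That of
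Fleurat~\cite{Fle25} requires a monotone growth procedure for the model. That of
Stufler~\cite{Stu26} uses the stable fluctuations of the size of a further core, and its
application to simple boundaries is proposed there as future work.

The purpose of this paper is to prove the theorem of~\cite{GM19} without estimating the
geometry of the piece which is peeled off. We couple the map $Q$ of perimeter $2l$ with two
maps of random perimeter $(2+o(1))l$ so that, with high probability,
\[
\Qin \subset Q \subset \Qout .
\]
The existence of the coupling comes down to the gambler's ruin estimate for a centered
random walk. The quantity $\iint e^{-d(x,y)}\,\mu(dx)\,\mu(dy)$ is monotone under
inclusion and has the same limiting law for $\Qin$ as for $\Qout$. Its two values must
therefore be close, which forces $\Qin$ to be close to $\Qout$ as a metric measure space,
and $Q$ is caught in between. The random perimeter statement, for its part, follows from
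one counting identity and the law of large numbers.

Our inputs on maps are the scaling limit for general boundary~\cite{BM17,GM17} and the
enumeration formulas of Bouttier and Guitter~\cite{BG09}. Both are also inputs
to~\cite{GM19}, and we use no result proved in~\cite{GM19} or~\cite{BCFS25}. Beyond these
inputs we need no bijective encoding, infinite map, metric exploration, or stable limit
theorem. Apart from scaling, the only property of the Brownian disk which enters is that its
area measure has full support. In particular, we do not use its topology.

Several of the ideas come from earlier work. Treating a random perimeter first, and then
peeling until the perimeter climbs to a prescribed value, is the plan of~\cite{GM19}. A
sandwich argument is used to remove a random size in~\cite{Fle25}. The theorems there concern
an order in which distances and masses increase together, so they do not cover submaps,
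which have larger distances but smaller mass. Our comparison of $\Qin$ and $\Qout$ is an
approximate, random version of the antisymmetry of Gromov's Lipschitz order;
see~\cite{Gro99,GR16}. The two overlapping boundary arcs in Section~\ref{sec-proof} play a
role similar to that of the two overlapping restrictions in~\cite{BCFS25}.

\subsection{Preliminary definitions}
\label{sec-def}

\subsubsection{Quadrangulations with boundary}

Our maps are finite, may have multiple edges, and are rooted at an oriented edge with the
exterior face on its right. For a quadrangulation with boundary $q$, let $n(q)$ be the
number of interior faces and let $p(q)$ be the \emph{half-perimeter}, i.e.\ half of the
degree of the exterior face. The map $q$ is bipartite and has $e(q)=2n(q)+p(q)$ edges. We
allow the one-vertex map, for which $n=p=0$.

We regard $q$ as a metric graph whose edges are segments of length one. The \emph{boundary
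path} $\beta_q:[0,2p(q)]\to q$ goes once around the exterior face at unit speed, beginning
with the root edge, and its image is denoted by $\partial q$. An \emph{arc} of $\partial q$
is a sequence of cyclically consecutive oriented edges of this path. The boundary is
\emph{simple} if $p(q)\geq1$ and $\beta_q(0),\dots,\beta_q(2p(q)-1)$ are distinct; this
includes the one-edge map. Cutting $q$ at the repeated vertices of its boundary splits it
into quadrangulations with simple boundary, possibly single edges, which we call its
\emph{components}. Their half-perimeters add up to $p(q)$.

\begin{defn} \label{def-fb}
The \emph{free Boltzmann law} $\Bol_k$ (resp.\ $\GBol_k$) is the probability measure on
quadrangulations with simple (resp.\ general) boundary of half-perimeter $k$ under which
$q$ has probability proportional to $12^{-n(q)}$.
\end{defn}

Both laws are invariant under moving the root a fixed number of steps along the boundary. A
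map $q$ with simple boundary has $n(q)-p(q)+1$ interior vertices, so weighting interior
vertices instead of faces gives the same law $\Bol_k$.

\subsubsection{The Brownian disk}

The Brownian disk of area $a$ and perimeter $\ell$ is constructed
in~\cite[Section~2]{BM17}. It is a random compact metric space $(H,d)$ with a measure $\mu$
of mass $a$ and a boundary curve $\xi$, which we parameterize by $[0,1]$ proportionally to
boundary length. We need two consequences of the construction. First, $\mu$ is the image of
Lebesgue measure under a continuous surjection $[0,a]\to H$, so it has full support. Second,
multiplying distances by $c^{1/4}$ and masses by $c$ gives the Brownian disk of area $ca$
and perimeter $c^{1/2}\ell$.

The \emph{free Boltzmann Brownian disk} $\Disk=(H,d,\mu,\xi)$ is the Brownian disk of
perimeter $1$ whose area is random with density
\[
g(a)=(2\pi a^5)^{-1/2}e^{-1/(2a)},\qquad a>0 .
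\]

\subsubsection{The Gromov-Hausdorff-Prokhorov-uniform metric}
\label{sec-ghpu}

Consider two compact metric spaces, each carrying a finite Borel measure and a continuous
curve indexed by $[0,1]$. Embed them isometrically in a common compact metric space, and add
the Hausdorff distance between the spaces, the Prokhorov distance between the measures, and
the uniform distance between the curves. The infimum of this sum over all embeddings is the
\emph{GHPU distance} $\dGHPU$. It is a complete separable metric on isomorphism classes.
Moreover, a convergent sequence can be embedded together with its limit in one compact space
so that the sets, the measures, and the curves all converge
there~\cite[Propositions~1.3 and~1.5]{GM17}.

\subsection{Main result}
\label{sec-result}

Given $l\in\mathbb N$ and a quadrangulation with boundary $q$, let $d_q$ be $(2l)^{-1/2}$
times the graph metric, let $\mu_q$ give mass $\deg_q(v)/(18l^2)$ to each vertex $v$, and let
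$\xi_q(t):=\beta_q(2p(q)t)$ for $t\in[0,1]$. We write
\[
[q]_l:=(q,d_q,\mu_q,\xi_q).
\]

\begin{thm}[Gwynne and Miller] \label{thm-main}
If $Q^l$ has law $\Bol_l$, then $[Q^l]_l$ converges in law to $\Disk$ in the GHPU topology
as $l\to\infty$.
\end{thm}

This is~\cite[Theorem~1.4]{GM19}. That paper also contains a statement about cores of maps
of fixed area, which our argument bypasses, and an application to self-avoiding loops, which
we do not revisit.

\subsection{Notational conventions}

Limits are taken as $l\to\infty$ unless we say otherwise, and the dependence on $l$ is
usually suppressed. Distances and masses are always rescaled using $l$, whatever the
perimeter of the map. We write $X\Rightarrow\Disk$ if $X=X^l$ is a sequence of random
quadrangulations with boundary such that $[X^l]_l\to\Disk$ in law in the GHPU topology. An
event holds \emph{with high probability} if its probability tends to $1$. When we speak of
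convergence in probability, the quantities involved need only be defined on such an event.
Finally, $[a,b]_{\mathbb Z}:=[a,b]\cap\mathbb Z$.

\subsection{Outline}

In Section~\ref{sec-submap} we show that two nested maps which both converge to $\Disk$ are
close to each other. In Section~\ref{sec-random} we prove the convergence for a random
perimeter. In Section~\ref{sec-peeling} we find, inside a free Boltzmann quadrangulation,
another one with a slightly larger prescribed perimeter. These three facts are combined in
Section~\ref{sec-proof}.

\section{Comparing a quadrangulation with a submap}
\label{sec-submap}

For quadrangulations with boundary $X$ and $Y$, we write $X\subset Y$ if $X$ is given as an
embedded subgraph of $Y$ and each interior face of $X$ is an interior face of $Y$. In this
case $d_X\geq d_Y$ on $X$ and $\mu_X\leq\mu_Y$. Define
\[
\dis(X,Y):=\sup_{x,y\in X}\bigl(d_X(x,y)-d_Y(x,y)\bigr),\qquad
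\gap(X,Y):=\sup_{y\in Y}d_Y(y,X),
\]
and $\loss(X,Y):=\mu_Y(Y)-\mu_X(X)$. Let $\Delta(X,Y)$ be the largest of these three
numbers. The goal of this section is the following statement.

\begin{prop} \label{prop-rigid}
Suppose that $X\Rightarrow\Disk$, that $Y\Rightarrow\Disk$, and that $X\subset Y$ with high
probability. Then $\Delta(X,Y)\to0$ in probability.
\end{prop}

\subsection{Two lemmas on the GHPU metric}

The first lemma is a standard gluing bound; compare~\cite[Lemma~5.2]{GM19}.

\begin{lem} \label{lem-glue}
If $X\subset Y$, then
$\dGHPU([X]_l,[Y]_l)\leq4\Delta(X,Y)+\sup_{t\in[0,1]}d_Y(\xi_X(t),\xi_Y(t))$.
\end{lem}
\begin{proof}
Let $\delta>\Delta(X,Y)$. Extend $d_X$ and $d_Y$ to the disjoint union of $X$ and $Y$ by
placing $x\in X$ at distance $\delta+d_Y(x,y)$ from $y\in Y$. This is a metric because
$d_Y\leq d_X\leq d_Y+\delta$ on $X$. The Hausdorff distance is at most $2\delta$. The
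Prokhorov distance is at most $\delta$, since each point of $X$ is at distance $\delta$ from
its copy and $\mu_Y-\mu_X$ is a non-negative measure on $Y$ of mass less than $\delta$. The
uniform distance is $\delta+\sup_td_Y(\xi_X(t),\xi_Y(t))$.
\end{proof}

Let $B_\ep(x)$ denote the closed $d_X$-ball of radius $\ep$ about $x$, let $\diam(X)$ be the
$d_X$-diameter, and set
\begin{gather*}
\Phi(X):=\iint e^{-d_X(x,y)}\,\mu_X(dx)\,\mu_X(dy),\\
b_\ep(X):=\inf_{x\in X}\mu_X(B_\ep(x)),\qquad
\omega_\delta(X):=\sup_{|t-t'|\leq\delta}d_X(\xi_X(t),\xi_X(t')).
\end{gather*}

\begin{lem} \label{lem-regular}
If $X\Rightarrow\Disk$, then the following hold.
\begin{enumerate}
\item[(i)] $\diam(X)$ and $\Phi(X)$ converge in law to $\diam(\Disk)$ and $\Phi(\Disk)$,
which are finite.
\item[(ii)] For each $\ep>0$, $\lim_{c\downarrow0}\limsup_{l\to\infty}\PP[b_\ep(X)\leq c]=0$.
\item[(iii)] If $\delta=\delta_l\to0$, then $\omega_\delta(X)\to0$ in probability.
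\end{enumerate}
\end{lem}
\begin{proof}
By Skorokhod's theorem and Section~\ref{sec-ghpu}, we may assume that a.s.\ the sets,
measures, and curves converge inside a common compact space. Then (i) follows from the
Hausdorff convergence and the weak convergence of $\mu_X\otimes\mu_X$, and (iii) follows from
the uniform continuity of $\xi$. If $x_l\in X^l$ converges along a subsequence to $x\in H$,
then along this subsequence $\liminf\mu_{X^l}(B_\ep(x_l))\geq\mu(B_{\ep/2}(x))$, which is
positive since $\mu$ has full support. By compactness, $\liminf b_\ep(X^l)>0$ a.s., and (ii)
follows.
\end{proof}

If $X\subset Y$ and $\gap(X,Y)>\ep$, then some $\ep$-ball of $Y$ misses $X$, so
$\loss(X,Y)\geq b_\ep(Y)$. Hence, by~(ii), when $Y\Rightarrow\Disk$,
\begin{equation} \label{eqn-gap}
\loss(X,Y)\to0\text{ in probability}\quad\text{implies}\quad
\gap(X,Y)\to0\text{ in probability}.
\end{equation}

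\subsection{Proof of Proposition~\ref{prop-rigid}}

On the event $\{X\subset Y\}$,
\begin{equation} \label{eqn-phi}
\Phi(Y)-\Phi(X)=\iint e^{-d_Y}\,d\bigl(\mu_Y^{\otimes2}-\mu_X^{\otimes2}\bigr)
+\iint\bigl(e^{-d_Y}-e^{-d_X}\bigr)\,d\mu_X^{\otimes2},
\end{equation}
and both terms are non-negative. Thus the bounded random variable
$\arctan\Phi(Y)-\arctan\Phi(X)$ is non-negative with high probability. Its mean tends to $0$
by Lemma~\ref{lem-regular}(i), so it tends to $0$ in probability. Since $\Phi(X)$ and
$\Phi(Y)$ are tight, $\Phi(Y)-\Phi(X)\to0$ in probability, and the same is true of each term
in~\eqref{eqn-phi}.

The first term is at least $e^{-\diam(Y)}\loss(X,Y)^2$, and $\diam(Y)$ is tight. Hence
$\loss(X,Y)\to0$ in probability, and $\gap(X,Y)\to0$ in probability by~\eqref{eqn-gap}.

Now fix $\ep>0$ and suppose that $d_X(x,y)-d_Y(x,y)>5\ep$ for some $x,y\in X$. Since
$d_Y\leq d_X$, we have $d_X-d_Y\geq\ep$ on the product of $d_X$-balls
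$B_\ep(x)\times B_\ep(y)$. The second term in~\eqref{eqn-phi} is then at least
\[
e^{-\diam(Y)}(1-e^{-\ep})\,b_\ep(X)^2 .
\]
By Lemma~\ref{lem-regular}(i) and~(ii), the probability of this tends to $0$. Therefore
$\dis(X,Y)\to0$ in probability. \qed

\section{Scaling limit for a random perimeter via grafting}
\label{sec-random}

In this section we prove the following analog of~\cite[Proposition~2.9]{GM19}. We choose the
law of the perimeter in advance and build a map with general boundary around the simple one.
The added pieces are then exactly independent. From now on,
\[
s:=\lceil l^{3/4}\rceil .
\]

\begin{prop} \label{prop-random}
Let $I=I_l$ be a set of $s$ consecutive integers in $[l-s,l+s]$ and let $K$ be uniform on
$I$. Given $K$, let $Q$ have law $\Bol_K$. Then $Q\Rightarrow\Disk$.
\end{prop}

\subsection{Enumeration formulas}
\label{sec-enum}

Let $8^pw_p$ and $(9/2)^kz_k$ be the normalizing constants $\sum_q12^{-n(q)}$ of $\GBol_p$
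and $\Bol_k$, respectively. We take the following formulas from~\cite{BG09}; see
also~\cite{CM15}. For $p\geq1$, the number of quadrangulations with general boundary having
$n$ interior faces and half-perimeter $p$ is
\begin{equation} \label{eqn-count}
3^n\,\frac{(2p)!}{p!\,(p-1)!}\,\frac{(2n+p-1)!}{n!\,(n+p+1)!},
\end{equation}
and for $p\geq0$ and $k\geq1$,
\begin{equation} \label{eqn-wz}
w_p=\frac{2}{4^p}\,\frac{(2p)!}{p!\,(p+2)!},\qquad
z_k=4\Bigl(\frac4{27}\Bigr)^k\frac{(3k-3)!}{(k-1)!\,(2k)!}.
\end{equation}
By Stirling's formula, as $p,k\to\infty$,
\begin{equation} \label{eqn-asymp}
w_p\sim\frac2{\sqrt\pi}\,p^{-5/2},\qquad z_k\sim\frac2{\sqrt\pi}\,(3k)^{-5/2}.
\end{equation}

The normalized Catalan numbers $c_p=4^{-p}\binom{2p}p/(p+1)$ have sum $2$, and
$w_p=2c_p/(p+2)=\frac43(c_p-c_{p+1})$. Hence $\sum w_p=4/3$ and $\sum(p+2)w_p=4$, so
$\sum pw_p=4/3$. It follows that
\[
\rho(q):=\tfrac34\,8^{-p(q)}\,12^{-n(q)}
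\]
is a probability measure on all quadrangulations with general boundary, under which $p(q)$
has mean $1$.

Let $q$ have simple boundary and half-perimeter $k$, and let $q_0,\dots,q_{2k-1}$ have
general boundary. We \emph{graft} $q_i$ onto $q$ by placing it in the exterior face and
identifying $\beta_{q_i}(0)$ with $\beta_q(i)$, so that the new boundary path runs through
the whole of $\beta_{q_i}$ just before the edge from $\beta_q(i)$ to $\beta_q(i+1)$. The
resulting map $\wh q$ has half-perimeter $p=k+\sum_ip(q_i)$. Since
$\frac18(\frac43)^2=\frac29$, for any choice of root on its boundary we have
\begin{equation} \label{eqn-graft}
w_p\,\GBol_p(\wh q)=z_k\,\Bol_k(q)\prod_{i=0}^{2k-1}\rho(q_i).
\end{equation}
If we keep the root of $q$, then each $\wh q$ with $p\geq1$ arises exactly once, with $q$ the
component containing its root edge. Summing~\eqref{eqn-graft}, first as it stands and then
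after multiplying by $p$, gives $\sum_{p\geq1}w_p=\sum z_k$ and $\sum pw_p=\sum3kz_k$. As
$w_0=1$, this says that
\begin{equation} \label{eqn-zsum}
\sum_{k\geq1}z_k=\frac13,\qquad\sum_{k\geq1}kz_k=\frac49 .
\end{equation}

Finally, \eqref{eqn-count} and~\eqref{eqn-wz} give, for $p\geq1$,
\begin{equation} \label{eqn-area}
\GBol_p[n(q)=n]=\frac{(p+1)(p+2)}{2(n+p+1)}\cdot
\biggl[\frac p{2n+p}\binom{2n+p}n2^{-2n-p}\biggr].
\end{equation}
The factor in brackets is the probability that a simple random walk first hits $-p$ at time
$2n+p$, so it sums to $1$ over $n$. Thus the $\GBol_p$-mean of $e(q)\leq2(n(q)+p+1)$ is at
most $(p+2)^2$. By~\eqref{eqn-asymp} and by Jensen's inequality, respectively,
\begin{equation} \label{eqn-moments}
\EE_\rho\bigl[p(q)^{4/3}\bigr]<\infty,\qquad
\EE_\rho\bigl[e(q)^{1/2}\bigr]\leq\EE_\rho[p(q)+2]<\infty .
\end{equation}

\subsection{The scaling limit for general boundary}

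The next theorem is~\cite[Theorem~1]{BM17}, in the GHPU form given
in~\cite[Theorem~4.1]{GM17}. We have only reparameterized the curves linearly by $[0,1]$,
which preserves uniform convergence.

\begin{thm} \label{thm-general}
Suppose $p_n/\sqrt{2n}\to\ell\in(0,\infty)$ as $n\to\infty$. Let $q$ be uniform among
quadrangulations with general boundary having $n$ interior faces and half-perimeter $p_n$.
Equip it with $(9/(8n))^{1/4}$ times its graph metric, the vertex masses $\deg_q(v)/(4n)$,
and the curve $\xi_q$. This space converges in law, in the GHPU topology, to the Brownian
disk of area $1$ and perimeter $\ell$.
\end{thm}

As in~\cite[Theorem~8]{BM17}, we obtain a Boltzmann version by averaging over the area.

\begin{lem} \label{lem-general}
If $p=p_l\sim3l$ and $\wh Q$ has law $\GBol_p$, then $\wh Q\Rightarrow\Disk$.
\end{lem}
\begin{proof}
Let $n=n_l$ satisfy $2n/p^2\to a\in(0,\infty)$. Then $p/\sqrt{2n}\to a^{-1/2}$,
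$(2l)^{-1/2}\sim a^{1/4}(9/(8n))^{1/4}$, and $1/(18l^2)\sim a/(4n)$. By
Theorem~\ref{thm-general} and scaling, the law of $[\wh Q]_l$ given $n(\wh Q)=n$ converges to
that of the Brownian disk of area $a$ and perimeter $1$. By Stirling's formula,
\eqref{eqn-area} is asymptotic to $2p^{-2}g(a)$. Scheff\'e's lemma then shows that
$2n(\wh Q)/p^2$ converges in law to the distribution with density $g$. To conclude, couple
the areas so that this convergence is almost sure and apply dominated convergence.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-random}}

The construction is a finite version of the one which relates the two half-plane
quadrangulations in~\cite{CM15,CC18}. Let $q_1,q_2,\dots$ have law $\rho$, and let $(q_0,U)$
satisfy
\[
\PP[q_0=q,\,U=u]=\tfrac13\rho(q),\qquad u\in[0,2p(q)]_{\mathbb Z}.
\]
This is a probability law because $\EE_\rho[2p(q)+1]=3$. We take
$(K,Q),(q_0,U),q_1,q_2,\dots$ independent. Graft $q_0,\dots,q_{2K-1}$ onto $Q$, and root the
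resulting map $\wh Q$ at the boundary edge which comes $U$ steps before the root of $Q$. The
new root is either the root of $Q$ or an edge of $q_0$.

Put $S_j:=\sum_{i<j}p(q_i)$. By~\eqref{eqn-moments} and the Marcinkiewicz-Zygmund strong
law~\cite[Theorem~4.23]{Kal02}, a.s.
\begin{equation} \label{eqn-lln}
S_j=j+o(j^{3/4})\quad\text{and}\quad\sum_{i<j}e(q_i)=o(j^2)\qquad\text{as }j\to\infty .
\end{equation}
So there are deterministic positive integers $\theta=o(s)$ such that the event
$G:=\{\max_{j\leq4l}|S_j-j|\leq\theta\}$ holds with high probability. Note that $2K\leq4l$.

\medskip\noindent\emph{Step 1: $\wh Q\Rightarrow\Disk$.}
On $G$, the half-perimeter $p(\wh Q)=K+S_{2K}$ belongs to
\[
J:=[3\min I-\theta,\,3\max I+\theta]_{\mathbb Z},\qquad\text{where}\quad\#J\sim3s .
\]
Also on $G$, for large $l$, each grafted map has half-perimeter at most $2\theta+1<K$. Hence
$Q$ is the unique component of $\wh Q$ of largest perimeter, and its root is the first of its
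edges traversed by $\beta_{\wh Q}$. So on $G$ the map $\wh Q$ determines
$(K,Q,q_0,\dots,q_{2K-1},U)$. Let $\wh q$ be a value which $\wh Q$ can take on $G$, let
$p\in J$ be its half-perimeter, and let $k\in I$ be the corresponding value of $K$.
By~\eqref{eqn-graft} and~\eqref{eqn-asymp},
\[
\PP[\wh Q=\wh q,\,G]\leq\frac1{3s}\,\frac{w_p}{z_k}\,\GBol_p(\wh q)
=(1+o(1))\,\frac{\GBol_p(\wh q)}{\#J},
\]
uniformly in $\wh q$. Let $M:=(\#J)^{-1}\sum_{p\in J}\GBol_p$. We have shown that
$\PP[\wh Q\in E]\leq M(E)+o(1)$ uniformly over sets of maps $E$, so the total variation
distance between the law of $\wh Q$ and $M$ tends to $0$. Lemma~\ref{lem-general} applies to
every sequence $p_l\in J$, and hence $\wh Q\Rightarrow\Disk$.

\medskip\noindent\emph{Step 2: $Q$ is close to $\wh Q$.}
Each $q_i$ is attached at a single vertex, so $\dis(Q,\wh Q)=0$. By~\eqref{eqn-lln},
\[
\loss(Q,\wh Q)=\frac1{9l^2}\sum_{i<2K}e(q_i)\to0
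\]
in probability. Step~1 and~\eqref{eqn-gap} now give $\Delta(Q,\wh Q)\to0$ in probability.

For $j\in[0,2K-1]_{\mathbb Z}$, the path $\beta_{\wh Q}$ is at the vertex $\beta_Q(j)$ at time
$U+j+2(S_{j+1}-S_1)$. On $G$ this time is $3j+O(\theta)$, out of a total duration of
$6K+O(\theta)$. Thus there is a deterministic $\delta=O(\theta/l)$ such that on $G$,
\[
\sup_{t\in[0,1]}d_{\wh Q}\bigl(\xi_Q(t),\xi_{\wh Q}(t)\bigr)
\leq(2l)^{-1/2}+\omega_\delta(\wh Q).
\]
The right side tends to $0$ in probability by Lemma~\ref{lem-regular}(iii). By
Lemma~\ref{lem-glue} and Step~1, $Q\Rightarrow\Disk$. \qed

\section{Peeling up to a prescribed perimeter}
\label{sec-peeling}

In this section we construct the coupling. The argument involves only boundary lengths.

\begin{prop} \label{prop-nest}
Let $k,m,r\in\mathbb N$ satisfy $0<m-k\leq r\leq m/7$. Let $Q$ have law $\Bol_k$. Let $A$ be
an arc of $\partial Q$ which contains the root edge, has at most $2m-7r$ edges, and is in a
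deterministic position relative to the root. Then $Q$ can be coupled with a map $Q'$ of law
$\Bol_m$ so that with probability at least
\begin{equation} \label{eqn-success}
\frac{z_m}{z_k}\Bigl(1-\frac{m-k}r\Bigr),
\end{equation}
we have $Q'\subset Q$, the two maps have the same root edge, and $A$ is an arc of
$\partial Q'$.
\end{prop}

\subsection{One peeling step}

Set $z_0:=0$ and, for integers $h\geq0$, define
\[
\nu(h):=\frac38\Bigl(\mathbf 1_{\{h=0\}}+4z_h+3\sum_{i+i'=h}z_iz_{i'}\Bigr).
\]
By~\eqref{eqn-zsum},
\begin{equation} \label{eqn-nu}
\sum_h\nu(h)=\frac38\Bigl(1+\frac43+\frac13\Bigr)=1,\qquad
\sum_hh\,\nu(h)=\frac38\Bigl(4+6\cdot\frac13\Bigr)\frac49=1 .
\end{equation}
The identities~\eqref{eqn-nu} express the known fact that peeling in the half-plane has no
drift~\cite{AC15}. The next lemma is the usual Markov property of peeling, written as a Doob
transform in the manner of~\cite{CLG17,Bud16} and~\cite[Section~3]{GM19}.

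\begin{lem} \label{lem-step}
Let $j\geq2$ and $0\leq h\leq j/2$. Let $Q$ have law $\Bol_j$, and delete an edge $f$ of
$\partial Q$ whose position is deterministic. Let $E_h$ be the event that the remaining map
has a component of half-perimeter $j+1-h$. Then
\[
\PP[E_h]=\nu(h)\,\frac{z_{j+1-h}}{z_j}.
\]
On $E_h$ this component is unique, and it shares with $Q$ a boundary arc which omits only $f$
and at most $2h$ other edges of $\partial Q$. If at least $2h$ edges separate $f$ from the
root on each side, then given $E_h$ this component, rooted at the root of $Q$, has law
$\Bol_{j+1-h}$.
\end{lem}
\begin{proof}
Label the boundary vertices $v_1,\dots,v_{2j}$ in order so that $f$ goes from $v_{2j}$ to
$v_1$. Deleting $f$ merges an interior face with the exterior face, and the boundary path
becomes $v_1,\dots,v_{2j},y,x,v_1$, where $x\neq y$. Since $Q$ is bipartite, $x$ is either an
interior vertex of $Q$ or some $v_i$ with $i$ even, and $y$ is either an interior vertex or
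some $v_{i'}$ with $i'$ odd. If both lie on $\partial Q$, then $i<i'$ by planarity. We call
this information about $x$ and $y$ the \emph{shape} of the step.

The remaining map is thus a chain of $c\in\{1,2,3\}$ components, where $c-1$ is the number of
$x,y$ which lie on $\partial Q$. The shape determines their half-perimeters
$j_1,\dots,j_c\geq1$, listed along the chain, and these add up to $j+1$. Each such list comes
from exactly one shape if $c=1$ or $c=3$. It comes from two shapes if $c=2$, as the cut
vertex may be $x$ or $y$. Conversely, given a shape, any quadrangulations with simple
boundary and these half-perimeters (single edges included) can be chained together, and
restoring $f$ gives a unique $Q$. The shape therefore has probability
\[
\frac1{12}\cdot\frac{\prod_{i=1}^c(9/2)^{j_i}z_{j_i}}{(9/2)^jz_j}
=\frac38\cdot\frac{z_{j_1}\cdots z_{j_c}}{z_j}.
\]
Given the shape, the components are independent and free Boltzmann, for any choice of their
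roots which depends only on the shape.

As $j+1-h>h$, at most one component has half-perimeter $j+1-h$. It may occupy any of the $c$
places in the chain, which gives the coefficients $1$, $2\cdot2$, and $3$ in $\nu(h)$. Its
boundary contains an interval of the path $v_1,\dots,v_{2j}$, and the rest of this path lies
on the other components, whose total perimeter is $2h$. In particular, if $2h$ edges separate
the root from $f$ on each side, then the root lies in this interval, at a position determined
by the shape.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-nest}}

We construct maps $Q=Q_0\supset Q_1\supset\cdots$, all with the same root edge and with $A$
as a boundary arc. Suppose that $Q_i$ has half-perimeter $j\in[m-r,m-1]_{\mathbb Z}$, as is
the case for $i=0$. The complement of $A$ in $\partial Q_i$ has at least
$2(m-r)-(2m-7r)\geq4r+1$ edges. Delete the $(2r+1)$th of them, which is separated from $A$ by
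at least $2r$ edges on each side.

If no component of the remaining map has half-perimeter at least $m-r$, we stop and declare
failure. Otherwise there is a component of half-perimeter $j+1-h$ with $0\leq h\leq r\leq j/2$,
and we call it $Q_{i+1}$. By Lemma~\ref{lem-step} it is unique, $A$ is an arc of its boundary,
and it is free Boltzmann given $p(Q_0),\dots,p(Q_{i+1})$. If $p(Q_{i+1})=m$, we stop and
declare success. If not, we continue.

In case of success let $Q'$ be the last map constructed, and otherwise let $Q'$ be an
independent sample from $\Bol_m$. Then $Q'$ has law $\Bol_m$, and it remains to bound the
probability of success. By Lemma~\ref{lem-step}, a given successful sequence of
half-perimeters $k=j_0,j_1,\dots,j_N=m$ occurs with probability
\[
\prod_{i=1}^N\nu(j_{i-1}+1-j_i)\,\frac{z_{j_i}}{z_{j_{i-1}}}
=\frac{z_m}{z_k}\prod_{i=1}^N\nu(j_{i-1}+1-j_i).
\]
Let $W$ be a random walk started from $k$ whose steps equal $1-h$ with probability $\nu(h)$,
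and let $\tau$ be its exit time from $[m-r,m-1]$, which is a.s.\ finite. Summing over
sequences shows that the probability of success is $(z_m/z_k)\,\PP[W_\tau=m]$. The steps of
$W$ are at most $1$ and are centered by~\eqref{eqn-nu}, so $m-W_{i\wedge\tau}$ is a
non-negative martingale started from $m-k$. Its final value is either $0$ or greater than
$r$. By Fatou's lemma, $\PP[W_\tau\neq m]\leq(m-k)/r$, which gives~\eqref{eqn-success}. \qed

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

We apply Proposition~\ref{prop-nest} twice, keeping a different arc each time. The arcs are
chosen so that the new boundary created by the first application survives the second.

\medskip\noindent\emph{Step 1: the three maps.}
Let $l$ be large, recall that $s=\lceil l^{3/4}\rceil$, and put $r:=\lceil l^{4/5}\rceil$. Let
$K_-$ be uniform on $[l-s,l-1]_{\mathbb Z}$ and, given $K_-$, let $\Qout$ have law
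$\Bol_{K_-}$. Apply Proposition~\ref{prop-nest} to $\Qout$ with $(k,m)=(K_-,l)$ and with the
arc $A_1$ of $2l-7r$ edges which \emph{begins} with the root edge. This gives a map $Q$ of law
$\Bol_l$. Next, let $K_+$ be uniform on $[l+1,l+s]_{\mathbb Z}$, independently of what came
before. Apply the proposition to $Q$ with $(k,m)=(l,K_+)$ and with the arc $A_2$ of $2l-7r$
edges which \emph{ends} with the root edge. This gives a map $\Qin$ whose law given $K_+$ is
$\Bol_{K_+}$.

Since $s=o(r)$ and $r=o(l)$, \eqref{eqn-asymp} shows that in both applications the
bound~\eqref{eqn-success} tends to $1$, uniformly in $K_\pm$. So with high probability
\[
\Qin\subset Q\subset\Qout,
\]
the three maps have the same root edge, $A_1$ is a common boundary arc of $Q$ and $\Qout$, and
$A_2$ is a common boundary arc of $Q$ and $\Qin$. We work on this event. By
Proposition~\ref{prop-random}, $\Qin\Rightarrow\Disk$ and $\Qout\Rightarrow\Disk$. By
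Proposition~\ref{prop-rigid},
\[
\Delta:=\Delta(\Qin,\Qout)\to0\quad\text{in probability}.
\]

\medskip\noindent\emph{Step 2: distances and masses.}
The arcs $A_1$ and $A_2$ cover $\partial Q$, so every edge of $\partial Q$ outside $A_1$
belongs to $\Qin$. Let $v$ be a vertex of $Q$ which is not in $\Qin$. Each corner of $Q$ at $v$
is then either a corner of an interior face or the exterior corner between two consecutive
edges of $A_1$. In both cases it is also a corner of $\Qout$. So $v$ has the same incident
edges in $Q$ as in $\Qout$. In other words, a path in $\Qout$ can leave $Q$ only from a vertex
of $\Qin$.

For $x\in Q$, a shortest path in $\Qout$ from $x$ to $\Qin$ therefore stays in $Q$, and its
endpoint $x'\in\Qin$ satisfies $d_Q(x,x')\leq\Delta$. Hence for $x,y\in Q$,
\[
d_Q(x,y)\leq2\Delta+d_\Qin(x',y')\leq3\Delta+d_\Qout(x',y')\leq5\Delta+d_\Qout(x,y).
\]
Since $Q$ contains $\Qin$, both $\gap(Q,\Qout)$ and $\loss(Q,\Qout)$ are at most $\Delta$. Thus
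\begin{equation} \label{eqn-final-delta}
\Delta(Q,\Qout)\leq5\Delta .
\end{equation}

\medskip\noindent\emph{Step 3: boundary paths.}
Let $\delta:=7r/(2l)$. For $t\in[0,1-\delta]$, the point $\xi_Q(t)$ lies on $A_1$ and equals
$\xi_\Qout(tl/K_-)$, where $|tl/K_--t|\leq s/(l-s)\leq\delta$. For $t\in[1-\delta,1]$, it lies
on $A_2$ and equals $\xi_\Qin(1-(1-t)l/K_+)$. It is then within $d_\Qin$-distance, hence within
$d_\Qout$-distance, $\omega_\delta(\Qin)$ of the common root vertex
$\xi_\Qin(1)=\xi_\Qout(1)$. Consequently,
\begin{equation} \label{eqn-final-curve}
\sup_{t\in[0,1]}d_\Qout\bigl(\xi_Q(t),\xi_\Qout(t)\bigr)
\leq\omega_\delta(\Qin)+\omega_\delta(\Qout).
\end{equation}

By Lemma~\ref{lem-glue}, \eqref{eqn-final-delta}, and~\eqref{eqn-final-curve},
\[
\dGHPU\bigl([Q]_l,[\Qout]_l\bigr)\leq20\Delta+\omega_\delta(\Qin)+\omega_\delta(\Qout).
\]
The right side tends to $0$ in probability by Step~1 and Lemma~\ref{lem-regular}(iii). Since
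$\Qout\Rightarrow\Disk$ and $Q$ has law $\Bol_l$, the theorem follows. \qed

\begin{thebibliography}{BCFS25}

\bibitem[AC15]{AC15}
O.~Angel and N.~Curien.
Percolations on random maps I: Half-plane models.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51(2):405--431, 2015.

\bibitem[AHS20]{AHS20}
M.~Albenque, N.~Holden, and X.~Sun.
Scaling limit of triangulations of polygons.
\emph{Electron. J. Probab.}, 25, 2020. arXiv:1910.04946.

\bibitem[BCFS25]{BCFS25}
J.~Bettinelli, N.~Curien, L.~Fredes, and A.~Sep\'ulveda.
Scaling limit of random plane quadrangulations with a simple boundary, via restriction.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 61:213--231, 2025. arXiv:2104.12716.

\bibitem[BG09]{BG09}
J.~Bouttier and E.~Guitter.
Distance statistics in quadrangulations with a boundary, or with a self-avoiding loop.
\emph{J. Phys. A}, 42(46):465208, 2009.

\bibitem[BM17]{BM17}
J.~Bettinelli and G.~Miermont.
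Compact Brownian surfaces I: Brownian disks.
\emph{Probab. Theory Related Fields}, 167:555--614, 2017. arXiv:1507.08776.

\bibitem[Bud16]{Bud16}
T.~Budd.
The peeling process of infinite Boltzmann planar maps.
\emph{Electron. J. Combin.}, 23(1), 2016. arXiv:1506.01590.

\bibitem[CC18]{CC18}
A.~Caraceni and N.~Curien.
Geometry of the uniform infinite half-planar quadrangulation.
\emph{Random Structures Algorithms}, 52(3):454--494, 2018.

\bibitem[CLG17]{CLG17}
N.~Curien and J.-F. Le~Gall.
Scaling limits for the peeling process on random maps.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53(1):322--357, 2017. arXiv:1412.5509.

\bibitem[CM15]{CM15}
N.~Curien and G.~Miermont.
Uniform infinite planar quadrangulations with a boundary.
\emph{Random Structures Algorithms}, 47(1):30--58, 2015. arXiv:1202.5452.

\bibitem[Fle25]{Fle25}
W.~Fleurat.
A Tauberian approach to metric scaling limits of random discrete structures, with an
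application to random planar maps.
arXiv:2510.05078, 2025.

\bibitem[GM17]{GM17}
E.~Gwynne and J.~Miller.
Scaling limit of the uniform infinite half-plane quadrangulation in the
Gromov-Hausdorff-Prokhorov-uniform topology.
\emph{Electron. J. Probab.}, 22, 2017. arXiv:1608.00954.

\bibitem[GM19]{GM19}
E.~Gwynne and J.~Miller.
Convergence of the free Boltzmann quadrangulation with simple boundary to the Brownian disk.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55(1):551--589, 2019. arXiv:1701.05173.

\bibitem[GR16]{GR16}
M.~Grieshammer and T.~Rippl.
Partial orders on metric measure spaces.
arXiv:1605.08989, 2016.

\bibitem[Gro99]{Gro99}
M.~Gromov.
\emph{Metric structures for Riemannian and non-Riemannian spaces}.
Birkh\"auser, 1999.

\bibitem[Kal02]{Kal02}
O.~Kallenberg.
\emph{Foundations of modern probability}.
Springer, second edition, 2002.

\bibitem[LG13]{LG13}
J.-F. Le~Gall.
Uniqueness and universality of the Brownian map.
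\emph{Ann. Probab.}, 41(4):2880--2960, 2013.

\bibitem[Mie13]{Mie13}
G.~Miermont.
The Brownian map is the scaling limit of uniform random plane quadrangulations.
\emph{Acta Math.}, 210(2):319--401, 2013.

\bibitem[Stu26]{Stu26}
B.~Stufler.
Non-bijective scaling limits and phase transitions of planar maps.
arXiv:2608.21063, 2026.

\end{thebibliography}

\end{document}
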